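\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ent}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cylindrical translators and Wirtinger's inequality]{Cylindrical translators and Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 35J93, 53C24.}

\begin{document}

\begin{abstract}
We give an elementary proof of Hershkovits' theorem that a properly embedded translator in $\R^3$ whose blow-down is a round cylinder is the bowl soliton. The maximum principle shows that such a translator is an entire graph. We then compare it with the bowl at points of equal slope, and conclude by Stokes' theorem and Wirtinger's inequality. The cylindrical asymptotics are used only as given: at no stage do we need a rate of convergence.
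\end{abstract}

\maketitle

Many singularities of the mean curvature flow (MCF) are modeled on translators, that is, on surfaces which the flow moves with constant velocity. The basic example in $\R^3$ is the bowl soliton, the rotationally symmetric entire graph found by Altschuler and Wu \cite{AW} (see also \cite{CSS}). Wang \cite{Wang} proved that there are no other convex entire translating graphs in $\R^3$, and Spruck and Xiao \cite{SX} removed the convexity hypothesis. Haslhofer \cite{Has} characterized the bowl among non-collapsed translators, and Brendle and Choi \cite{BC} among non-compact, strictly convex, non-collapsed ancient flows. Without any sign condition on the curvature, Mart\'in, Savas-Halilaj and Smoczyk \cite{MSS} obtained uniqueness by moving planes, for translators with a single end that agrees with the end of the bowl up to a decaying error.

Hershkovits \cite{Her} showed that it is enough to know that the blow-down is a cylinder. He iterates the neck improvement theorem of \cite{BC}, finds an axis of approximate symmetry, expands the profile by ODE methods, and finally applies the argument of \cite{MSS}. His result is now part of the classification of ancient asymptotically cylindrical flows \cite{CHH,CHHW,BL}. The shortest treatment of that theory known to us is due to Choi and Haslhofer \cite{CH}. It starts from a fine expansion of the neck and a graphical radius estimate, both established in earlier papers. A Merle--Zaag analysis then gives rapid decay towards a best fitting bowl, and barrier arguments finish the proof. All of these proofs of Hershkovits' theorem begin by improving the asymptotics.

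\vspace{5mm}

The purpose of this note is to show that, for translators in $\R^3$, no improvement is necessary. We reprove both theorems of \cite{Her}. The first concerns singularities.

\begin{theorem}[Hershkovits]\label{thm_limit}
Let $M_t\subseteq\R^3$ be a MCF starting from a surface of finite entropy, for instance a closed one. Suppose that its tangent flows at singular points are multiplicity one round cylinders or spheres. Then any non-static translating limit flow of $M_t$ is the bowl soliton, up to rigid motion and scaling.
\end{theorem}

It is a consequence of the second, which is the main result. We write points of $\R^3$ as $(x,z)\in\R^2\times\R$ and set $\tau=\frac{\partial}{\partial z}$.

\begin{theorem}[Hershkovits]\label{thm_main}
Let $M\subseteq\R^3$ be a smooth, properly embedded surface without boundary satisfying
\[
H=\langle\tau,\nu\rangle,
\]
and let $M_t=M+t\tau$. Suppose that $M_t/\sqrt{-t}\to S^1(\sqrt2)\times\R$ in $C^2_{\mathrm{loc}}$, with multiplicity one, as $t\to-\infty$. Then $M$ is a translate of the bowl soliton.
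\end{theorem}

\noindent Two features of the proof should be pointed out:
\begin{enumerate}[label=\Alph*.]
\item Nothing is assumed about the convexity, area growth, topology or number of ends of $M$.
\item The only facts it quotes are the existence of the bowl, the standard elliptic equation for $H$, and classical tools such as the maximum principle.
\end{enumerate}
In particular, it uses no parabolic estimates, compactness theorems or moving planes, and none of the uniqueness results above. On the other hand, it is specific to two-dimensional translators, and does not give the more general results of \cite{CHH,CHHW,BL,CH}.

\vspace{5mm}

Here is the idea. Two quadratic test functions and a vertical sliding argument show that $M$ is the graph of a function $f:\R^2\to\R$. If the bowl is the graph of $b$, then $Db$ is a diffeomorphism of the plane, and we may set
\[
Y(x)=x-(Db)^{-1}\big(Df(x)\big).
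\]
This is the horizontal displacement between points of the two surfaces with the same normal, and we want it to be constant. Since $f$ and $b$ solve the same elliptic equation, $\det DY\le0$, with equality only where $DY=0$. By Stokes' theorem,
\[
E(h)=-\int_{\{f\le h\}}\det DY
\]
can be computed on the level curve $\{f=h\}$, which is almost round. This gives $E(h)=o(h)$ at once, while Wirtinger's inequality on the same curve gives $E\le hE'$ for large $h$. Together these force $E\equiv0$. As $E$ is unchanged when a constant is added to $Y$, the axis of $M$ never has to be located.

\begin{remark}
Comparing two solutions at points with equal normals, and exploiting the sign of the resulting determinant, goes back to Alexandrov \cite{Ale}; see G\'alvez and Mira \cite{GM} for a general form that does not require convexity. The closest precedent for translators is Wang's proof \cite{Wang}. He shows $f-b=o(|x|)$ by an iteration, and then applies Bernstein's Liouville theorem to the difference of the Legendre transforms. For strictly convex $f$, our $Y$ is the gradient of that difference, evaluated at $Df$. Deriving growth from a differential inequality for the area of the image is a device from quasiconformal mapping theory \cite{Mor}, and computing areas by Fourier series is due to Hurwitz \cite{Hur}. What appears to be new is the inequality $E\le hE'$, which takes the place of all the refined asymptotics.
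\end{remark}

Section \ref{sec_area} contains the inequality for closed curves. Theorem \ref{thm_main} is proved in Section \ref{sec_class}. In Section \ref{sec_limit} we deduce Theorem \ref{thm_limit}, essentially as in \cite{Her}.

\section{An area inequality for closed curves}\label{sec_area}

Let $n=(\cos\theta,\sin\theta)$ and $e=(-\sin\theta,\cos\theta)$, so that $n'=e$ and $e'=-n$. In this section, integrals and $L^2$ norms are taken over $\theta\in[0,2\pi]$.

\begin{lemma}\label{lem_area}
Let $Y=\xi n+\eta e$ be a smooth $2\pi$-periodic curve in $\R^2$ with $\int\eta=0$. Write $Y'=Pn+Qe$, and let $E=-\frac12\int\det(Y,Y')$. Then
\[
2E\le\int(\eta')^2\qquad\text{and}\qquad 3E\le\int\big(P^2+4Q^2\big).
\]
\end{lemma}

\begin{proof}
We have $P=\xi'-\eta$ and $Q=\eta'+\xi$. An integration by parts gives
\[
I:=\int(\eta P+\eta'Q)=\int\big((\eta')^2-\eta^2\big).
\]
Since $\xi=Q-\eta'$,
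\[
2E=\int(\eta P-\xi Q)=I-\int Q^2\le I,
\]
and the first inequality follows.

Adding a constant vector to $Y$ does not change $E$, $P$ or $Q$, and adds to $\eta$ an arbitrary combination of $\cos\theta$ and $\sin\theta$. For the second inequality we may therefore assume that $\eta$ is orthogonal to $1$, $\cos\theta$ and $\sin\theta$. Wirtinger's inequality then reads $\|\eta\|\le\frac12\|\eta'\|$, and the two expressions for $I$ give
\[
\tfrac34\|\eta'\|^2\le I\le\|\eta'\|\big(\tfrac12\|P\|+\|Q\|\big).
\]
Hence $\|\eta'\|\le\frac43\big(\frac12\|P\|+\|Q\|\big)$, and
\[
2E\le I\le\tfrac43\big(\tfrac12\|P\|+\|Q\|\big)^2\le\tfrac23\big(\|P\|^2+4\|Q\|^2\big).\qedhere
\]
\end{proof}

\begin{remark}
The isoperimetric inequality gives $2E\le\int(P^2+Q^2)$, which just fails to suffice below. Lemma \ref{lem_area} improves the constant at the price of a larger weight on $Q$. The translator equation will supply that weight.
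\end{remark}

\section{Proof of the classification theorem}\label{sec_class}

Let $M$ be as in Theorem \ref{thm_main}. Our sign convention is that the mean curvature vector is $H\nu$. We start by writing out the hypothesis at time $t=-h$. There is a $\Lambda>0$ such that for $h\ge\Lambda$ the set
\[
\Gamma_h=\{x\in\R^2\;|\;(x,h)\in M,\ |x|\le10\sqrt h\}
\]
is a single smooth, closed, strictly convex curve, along which $M$ is not horizontal. Denote its outer unit normal by $n$ and its radius of curvature by $\sigma$, and let $\nu$ point inwards. Then, uniformly on $\Gamma_h$ as $h\to\infty$,
\begin{equation}\label{eq_asymp}
|x|,\quad\langle x,n\rangle,\quad\sigma,\quad H^{-1}\quad\text{are all equal to}\quad(1+o(1))\sqrt{2h}.
\end{equation}
Increasing $\Lambda$, we have $\langle\tau,\nu\rangle=H>0$ along these curves, so they move strictly outwards as $h$ grows. Therefore the end
\[
U=M\cap\{z>\Lambda,\ |x|<10\sqrt z\}=\bigcup_{h>\Lambda}\Gamma_h\times\{h\}
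\]
is the graph of a function $f$ over the exterior of $\Gamma_\Lambda$, and
\begin{equation}\label{eq_slope}
|Df|=\frac{\sqrt{1-H^2}}{H}=(1+o(1))\sqrt{2h}\qquad\text{on }\Gamma_h.
\end{equation}

The hypothesis does not directly exclude other ends, so we do this first. Let $\LL=\Delta_M+\langle\tau,\nabla\,\cdot\,\rangle$. Since the mean curvature vector is $\tau^\perp$, any smooth function $F$ on $\R^3$ satisfies $\LL F=\tr_{TM}D^2F+\partial_zF$ on $M$. In particular, for every $a\in\R^2$,
\begin{equation}\label{eq_L}
\LL z=1,\qquad\LL z^2\le2z+2,\qquad2\le\LL|x-a|^2\le4.
\end{equation}

\begin{lemma}\label{lem_compact}
The set $K=M\setminus U$ is compact and lies in $\{z\le\Lambda\}$.
\end{lemma}

\begin{proof}
$K$ is closed, and its boundary in $M$ is $\partial K=\Gamma_\Lambda\times\{\Lambda\}$. Thus, if $\LL F>0$ on $K$ and $F\to-\infty$ along every divergent sequence in $K$, then $F\le\max_{\partial K}F$ on $K$. We use this twice.

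By the definition of $U$, we have $z\le\Lambda+|x|^2/100$ on $K$. So $F=z-|x-a|^2/8$ tends to $-\infty$ at infinity in $K$, and $\LL F\ge\frac12$ by \eqref{eq_L}. It follows that $F\le\Lambda-\dist(a,\Gamma_\Lambda)^2/8$ on $K$. Given $(x,z)\in K$, we choose $a=x$ and find
\[
z\le\Lambda-\dist(x,\Gamma_\Lambda)^2/8.
\]
Hence $z\le\Lambda$ and $|x|^2\le C(1+|z|)$ on $K$.

Because of these bounds, $F=|x|^2-z-\eps z^2$ tends to $-\infty$ at infinity in $K$ for every $\eps>0$, and $\LL F\ge1-\eps(2\Lambda+2)>0$ on $K$ if $\eps$ is small. So $F\le\max_{\Gamma_\Lambda}|x|^2$. Letting $\eps\to0$, we see that $|x|^2-z$ is bounded above on $K$. As $z\le\Lambda$, the set $K$ is bounded.
\end{proof}

The next step is a standard sliding argument.

\begin{lemma}\label{lem_graph}
$M$ is the graph of a smooth function $f:\R^2\to\R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_compact} and \eqref{eq_asymp}, the projection $\pi:M\to\R^2$ is proper. Suppose it is not injective. Two distinct points of $M$ on a vertical line cannot both belong to $U$, so they lie in the compact set $\pi^{-1}(\pi(K))$. Hence there is a largest $s>0$ for which $Z=M\cap(M+s\tau)$ is non-empty, and $Z$ is compact.

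Let $q\in Z$, and let $B$ be a small disk around $q$ in $M+s\tau$. For $\delta>0$ the disk $B+\delta\tau$ is disjoint from $M$. Letting $\delta\to0$, we see that $B$ lies weakly on one side of $M$. Both surfaces are translators, so they coincide near $q$ by the strong maximum principle. Thus $Z$ is open in $M$. A highest point of $Z$ is then a local maximum of $z$ on $M$, contradicting $\LL z=1$.

So $\pi$ is injective. Its image is closed by properness and open by invariance of domain, and therefore $M$ is the graph of a continuous function $f$ on $\R^2$. With $\nu$ pointing into the region above the graph, we have $H=\langle\tau,\nu\rangle\ge0$. Recall that $\LL H=-|A|^2H$ on any translator \cite[Lemma 2.1]{MSS}. Since $H>0$ on $U$, the strong maximum principle gives $H>0$ everywhere. Hence $f$ is smooth.
\end{proof}

For $h>\Lambda$, we now know that $\{f\le h\}$ is the convex region bounded by $\Gamma_h$. The translator equation for $f$ is
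\begin{equation}\label{eq_graph}
\Delta f-\frac{D^2f(Df,Df)}{1+|Df|^2}=1.
\end{equation}
The bowl is the graph of a smooth radial solution $b:\R^2\to\R$ of \eqref{eq_graph}; see \cite{AW,CSS}. Write $Db(x)=v(r)x$, where $r=|x|$. The eigenvalues of $D^2b$ are $w=v+rv'$ in the radial direction and $v$ in the angular direction, so \eqref{eq_graph} becomes
\begin{equation}\label{eq_bowl}
\frac{w}{1+|Db|^2}=1-v.
\end{equation}
The following facts are well known (compare \cite[Lemma 2.1]{CSS} and \cite[Appendix C]{CM}). Their short proof is included at the end of the section.

\begin{lemma}\label{lem_bowl}
We have $\frac12\le v<1$ and $w\ge v$, and $v\to1$ as $r\to\infty$.
\end{lemma}

In particular $Db$ is a diffeomorphism of $\R^2$, and we can define smooth maps
\[
T=(Db)^{-1}\circ Df,\qquad Y(x)=x-T(x).
\]
At each point, choose a positively oriented orthonormal basis $n,e$ with $Df=|Df|\,n$. On $\Gamma_h$, the vector $n$ is the outer normal, as before. Note that $T=|T|\,n$. Define $\alpha$ and $\beta$ by
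\[
D_eY=\alpha n+\beta e.
\]

\begin{lemma}\label{lem_jac}
With $v$ and $w$ evaluated at $r=|T|$,
\[
J:=-\det DY=\frac wv\,\alpha^2+\frac{v}{1-v}\,\beta^2.
\]
In particular $J\ge0$, and $DY=0$ wherever $J=0$.
\end{lemma}

\begin{proof}
Differentiating $Db(T)=Df$ gives
\[
S:=D^2b(T)\,DY=D^2b(T)-D^2f,
\]
so $S$ is symmetric. In the basis $n,e$ we have $D^2b(T)=\operatorname{diag}(w,v)$, whence $S_{ne}=w\alpha$ and $S_{ee}=v\beta$. The function $f$ at $x$ and the function $b$ at $T(x)$ satisfy \eqref{eq_graph} with the same gradient. Subtracting the two equations gives $S_{nn}=-(1+|Df|^2)S_{ee}$. Therefore
\[
J=-\frac{\det S}{vw}=\frac{w^2\alpha^2+(1+|Df|^2)v^2\beta^2}{vw},
\]
and \eqref{eq_bowl} yields the formula. If $J=0$ then $\alpha=\beta=0$, so $S=0$ and $DY=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For large $h$, set
\[
E(h)=\int_{\{f\le h\}}J\,dx\ \ge0.
\]
Parametrize $\Gamma_h$ by the angle $\theta$ of its outer normal. Then $n,e$ is the frame of Section \ref{sec_area}, and $x'=\sigma e$. By Stokes' theorem, $E(h)$ is the quantity $E$ of Lemma \ref{lem_area} for the closed curve $\theta\mapsto Y(x(\theta))$, for which $P=\sigma\alpha$ and $Q=\sigma\beta$. Since $T$ is parallel to $n$,
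\[
\eta=\langle Y,e\rangle=\langle x,e\rangle=\langle x,n\rangle'.
\]
Thus $\int\eta=0$, and both inequalities of Lemma \ref{lem_area} apply.

By \eqref{eq_asymp}, $\eta'=\sigma-\langle x,n\rangle=o(\sqrt h)$. So the first inequality gives
\begin{equation}\label{eq_upper}
E(h)=o(h).
\end{equation}

By \eqref{eq_slope}, $|T|\to\infty$ uniformly on $\Gamma_h$ as $h\to\infty$. So for large $h$ we have $v\ge\frac45$ there, and Lemmas \ref{lem_bowl} and \ref{lem_jac} give $J\ge\alpha^2+4\beta^2$. Moreover, $\sigma|Df|=(2+o(1))h\le3h$ by \eqref{eq_asymp} and \eqref{eq_slope}. The second inequality, the relation $ds=\sigma\,d\theta$ and the coarea formula now give
\[
3E(h)\le\int_0^{2\pi}\sigma^2(\alpha^2+4\beta^2)\,d\theta\le\int_{\Gamma_h}\sigma J\,ds\le3h\int_{\Gamma_h}\frac{J}{|Df|}\,ds=3hE'(h).
\]

Hence $E(h)/h$ is non-decreasing for large $h$. It is non-negative, and tends to zero by \eqref{eq_upper}. So $E(h)=0$ for all large $h$, that is, $J\equiv0$. By Lemma \ref{lem_jac}, $Y$ is a constant $x_0$. This says that $Df(x)=Db(x-x_0)$ for all $x$, so $f(x)=b(x-x_0)+c$ for some constant $c$.
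\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_bowl}]
Equation \eqref{eq_bowl} can be written as
\begin{equation}\label{eq_v}
rv'=(1+r^2v^2)(1-v)-v.
\end{equation}
Taylor expansion at $0$ gives $v=\frac12+\frac{r^2}{32}+O(r^4)$, so $v'>0$ for small $r>0$. Suppose that $v'$ has a first positive zero. There $v>\frac12$, so $v<1$ by \eqref{eq_v}, and differentiating \eqref{eq_v} gives $v''=2v^2(1-v)>0$. This is impossible at a first zero of $v'$. Hence $v'\ge0$ throughout, so $w\ge v\ge\frac12$, and $v<1$ by \eqref{eq_bowl}. If $\lim_{r\to\infty}v<1$, then $rv'\to\infty$ by \eqref{eq_v}, which contradicts the boundedness of $v$.
\end{proof}

\section{Proof of Theorem \ref{thm_limit}}\label{sec_limit}

We follow the deduction in \cite{Her}, with one change: instead of the classification of low entropy shrinkers \cite{BW}, we use that the blow-down of a translator splits off a line. For a surface $\Sigma\subseteq\R^3$, a point $y$ and $\rho>0$, let
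\[
F_{y,\rho}(\Sigma)=\frac1{4\pi\rho}\int_\Sigma\exp\Big(-\frac{|X-y|^2}{4\rho}\Big),\qquad\Ent(\Sigma)=\sup_{y,\rho}F_{y,\rho}(\Sigma).
\]
The number $\Ent(\Sigma)$ is the entropy. Huisken's monotonicity formula \cite{Hui} says that $F_{y,\,t_*-t}(M_t)$ is non-increasing for $t<t_*$.

\begin{proof}[Proof of Theorem \ref{thm_limit}]
As in \cite{Her}, a limit flow is a smooth local limit
\[
\lambda_k\big(M_{t_k+\lambda_k^{-2}s}-p_k\big)\to N_s,
\]
where $(p_k,t_k)\to(p_0,t_0)$, $t_0>0$ and $\lambda_k\to\infty$. After a rotation and a scaling, we may assume that $N_s=N+s\tau$. For any $y$, $\rho$ and small $\delta>0$, monotonicity gives
\[
F_{y,\rho}(N)\le\liminf_{k\to\infty}F_{p_k+y/\lambda_k,\;\rho/\lambda_k^2}(M_{t_k})\le F_{p_0,\delta}(M_{t_0-\delta}).
\]
As $\delta\to0$, the right hand side tends to the Gaussian density at $(p_0,t_0)$. The densities of the plane, the sphere and the cylinder are all less than $2$. So $\Ent(N)<2$, and in particular $N$ is properly embedded with multiplicity one.

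Let $h_j\to\infty$. By monotonicity and the compactness theorem for integral Brakke flows \cite{Ilm,Wh97}, a subsequence of the flows $s\mapsto N_{h_js}/\sqrt{h_j}$ converges for $s<0$ to a self-shrinking integral Brakke flow $\sqrt{-s}\,\Sigma$, and
\[
F_{0,1}(\Sigma)=\Ent(\Sigma)=\Ent(N)<2.
\]

\begin{claim}
$\Sigma=S^1(\sqrt2)\times\R$, and the convergence is smooth with multiplicity one.
\end{claim}

\begin{proof}
The regularity argument is standard (compare \cite{CHH}). A tangent cone of $\Sigma$ is a stationary integral cone whose density is everywhere less than $2$. By the structure theorem for stationary one-dimensional varifolds \cite{AA}, its link is a multiplicity one geodesic network in $S^2$, all of whose vertices are triple junctions. Limits of smooth properly embedded flows are cyclic mod $2$, and such flows have no triple junctions among their blow-ups \cite[Theorem 4.2 and Corollary 4.5]{Wh09}. So the link is a single great circle. By Allard's regularity theorem \cite{All}, $\Sigma$ is a smooth, properly embedded, multiplicity one shrinker. By the local regularity theorem \cite{Wh05}, the convergence is smooth.

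On $N_{-h_j}/\sqrt{h_j}$, the translator equation reads $\langle\tau,\nu\rangle=H/\sqrt{h_j}$. Hence $\tau$ is tangent to $\Sigma$, and $\Sigma=\gamma\times\R$ for a properly embedded self-shrinking curve $\gamma$. Such a curve is either a line through the origin or $S^1(\sqrt2)$, by \cite{AL}. In the first case $\Ent(N)=1$, so $N$ is a plane by the equality case of the monotonicity formula. Then $N_s$ is static, which we have excluded.
\end{proof}

The limit does not depend on the sequence $h_j$, so $N_s/\sqrt{-s}\to S^1(\sqrt2)\times\R$ smoothly and locally as $s\to-\infty$. By Theorem \ref{thm_main}, $N$ is the bowl soliton.
\end{proof}

\end{document}
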